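\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{How large a component of a cube coloring must be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the $n^d$ vertices of a lattice cube so that no simplex of a triangulation of its $(m+1)$-skeleton receives $m+2$ colors. Matdinov showed that some color then appears at least $f(d,m)n^{d-m}$ times. We prove that the best constant is $f(d,m)=e^{O(m)}(m/d)^{m/2}$. If no unit cube receives $m+2$ colors and $n\ge 3(m+1)$, we prove that some color appears at least $n^{d-m}$ times, whatever the dimension.
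\end{abstract}

\maketitle

\section{Introduction}

By Lebesgue's covering theorem, every coloring of a $d$-dimensional lattice cube in $d$ colors has a monochromatic component that joins two opposite facets. With only $m+1\le d$ colors there is always a component of size $f(d,m)n^{d-m}$, where $n$ is the side of the cube. This was conjectured by Matou\v{s}ek and P\v{r}\'{\i}v\v{e}tiv\'{y}~\cite{mp} and by Kanel-Belov, and proved independently by Matdinov~\cite{mat} and Karasev~\cite{kar}.

How does $f(d,m)$ depend on the dimension? Matdinov works with a triangulated grid and gives no explicit value. Karasev works with the grid with all diagonals and obtains $\left((m+1)!\binom dm4^m\right)^{-1}$ for large $n$; he asks for an estimate independent of $d$. For two colors, the bounds in~\cite{mp} are $\Omega(n^{d-1}/\sqrt d)$ in the first setting and $n^{d-1}-d^2n^{d-2}$ in the second.

We answer the question in both settings. Throughout, $1\le m<d$ and $n\ge2$. The cube $Q=[1,n]^d$ is partitioned into unit cubes, $Q^{(k)}$ is the $k$-skeleton of this partition, and its $n^d$ vertices are colored in any number of colors. The first theorem has the same hypothesis as the main theorem of~\cite{mat}.

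\begin{theorem}
\label{triangulated}
Let $T$ be a triangulation of $Q^{(m+1)}$ that subdivides the cubical faces and has no new vertices. If no simplex of $T$ has $m+2$ different colors, then some color appears at least
$$
e^{-13m}\left(\frac md\right)^{m/2}n^{d-m}
$$
times. For all $n,d,m$ there are such a triangulation and such a coloring in which every color appears at most $8^{m/2}(m/d)^{m/2}n^{d-m}$ times.
\end{theorem}

Under Karasev's hypothesis the dependence on $d$ disappears, and the constant becomes $1$.

\begin{theorem}
\label{diagonals}
Suppose that every unit cube of the partition has at most $m+1$ colors on its vertices. If $n\ge3(m+1)$, then some color appears at least $n^{d-m}$ times. For smaller $n$, some color appears at least $\frac{n}{3(m+1)}\,n^{d-m}$ times.
\end{theorem}

\begin{remark}
As in~\cite{mat}, we may give every monochromatic component its own color. So for any coloring in $m+1$ colors both theorems produce a monochromatic \emph{connected} set of the stated size. Two vertices count as adjacent if they share a simplex of $T$ in Theorem~\ref{triangulated}, and if they share a unit cube in Theorem~\ref{diagonals}.
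\end{remark}

\begin{remark}
For $m=1$ and $n\ge6$ Theorem~\ref{diagonals} is exact, as the coloring by the parity of the first coordinate shows. Thus $1$ is the best constant valid for all $m$. We do not know the best constant for a fixed $m\ge2$, nor whether the condition $n\ge3(m+1)$ can be dropped.
\end{remark}

The proofs in~\cite{mat,kar} use filling inequalities. We argue differently. If all colors are small, we choose a point of the cube that avoids a given set of colors and depends continuously on an $m$-dimensional parameter describing this set. This contradicts a fixed point theorem. Several ingredients are borrowed. Localization to $m$-dimensional log-concave measures comes from Gromov's waist theorem~\cite{grom} and Klartag's work on convex bodies~\cite{kl1}. Our localization step is a deterministic form of Eldan's process~\cite{eld}, which Klartag~\cite{kl2} applied to waists of complex-analytic sets. Rounding by small constrained steps is familiar from discrepancy theory~\cite{lm}. An avoidance argument for maps to polyhedra, leading to non-sharp waist bounds, appears in the recent paper~\cite{host}. In Section~\ref{corollaries-sec} we deduce waist inequalities with sharp constants for connected components of fibers.

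\section{Proof of Theorem~\ref{triangulated}}

In both proofs $M$ denotes the largest number of vertices of one color, and $N$ denotes the $m$-skeleton of the simplex spanned by the colors. A point $y\in N$ is a probability vector $(y_i)$ with at most $m+1$ nonzero entries.

For $x\in[0,1]^D$, the \emph{random vertex with mean $x$} is the vector $\xi\in\{0,1\}^D$ with independent coordinates and $\E\xi=x$. Its total variance is
$$
V(x)=\sum_j x_j(1-x_j).
$$
A polynomial $u$ is \emph{multilinear} if it has degree at most $1$ in each variable; in this case $u(x)=\E u(\xi)$.

The plan for the lower bound is as follows:
\begin{itemize}
\item encode the grid by a Boolean cube with total variance of order $dn^2$;
\item reduce the total variance to $2m$, continuously in $y\in N$, keeping the colors of $y$ unlikely;
\item push the resulting map into $Q^{(m)}$ and find a fixed point.
\end{itemize}

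The first two steps are the following lemmas, which we prove at the end of the section.

\begin{lemma}
\label{encoding}
There are an integer $r$, a point $z\in[0,1]^r$ with $V(z)\le n^2+n/4$, and a map $\pi\colon\{0,1\}^r\to\{1,\dots,n\}$ such that $\pi$ changes by at most $1$ along every edge and takes the random vertex with mean $z$ to the uniform distribution.
\end{lemma}

\begin{lemma}
\label{rounding}
Let $Y$ be a compact polyhedron of dimension at most $m$. Let $u_y$ be multilinear polynomials, positive on $[0,1]^D$, whose coefficients depend continuously on $y\in Y$. Suppose that $x^0\in[0,1]^D$ and $u_y(x^0)\le\beta$ for all $y$. Then there is a continuous map $g\colon Y\to[0,1]^D$ such that for all $y$
$$
V(g(y))\le2m\quad\text{and}\quad u_y(g(y))\le 2e^{2m}\left(1+\frac{V(x^0)}m\right)^{m/2}\beta .
$$
\end{lemma}

Put $D=dr$ and $x^0=(z,\dots,z)$. Let $\Pi\colon[0,1]^D\to Q$ be the multilinear extension of $\pi\times\dots\times\pi$. Fix $\epsilon>0$. For $y\in N$ let $u_y$ be the multilinear polynomial with $u_y(\xi)=y_i+\epsilon$ at every vertex $\xi$, where $i$ is the color of $\Pi(\xi)$. Then
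$$
u_y(x^0)\le Mn^{-d}+\epsilon,\qquad 1+\frac{V(x^0)}m\le\frac dm\left(1+n^2+\frac n4\right)\le\frac{3dn^2}{2m}.
$$
Lemma~\ref{rounding} gives a map $g\colon N\to[0,1]^D$ with $V(g(y))\le 2m$ and
\begin{equation}
\label{upper-eq}
u_y(g(y))\le2e^{2m}\left(\frac{3dn^2}{2m}\right)^{m/2}(Mn^{-d}+\epsilon).
\end{equation}

Apply to each coordinate of $g(y)$ the function that equals $0$ on $[0,1/3]$, equals $1$ on $[2/3,1]$, and is linear in between. Call the result $\hat g(y)$, and let $\Phi(y)$ be the smallest face of $[0,1]^D$ containing it. The random vertex with mean $x=g(y)$ equals a given vertex of $\Phi(y)$ with probability $\prod_jp_j$, where $p_j\in\{x_j,1-x_j\}$ and $p_j\ge1/3$. The concave function $\log p+5p(1-p)$ is nonnegative at $1/3$ and at $1$. Hence this probability is at least $e^{-5V(x)}\ge e^{-10m}$.

On the vertices of any face of $[0,1]^r$ the map $\pi$ takes a set of consecutive values. So the images of the vertices of $\Phi(y)$ are exactly the lattice points of a box $R(y)$, which is a subcomplex of $Q$. The continuous map $G=\Pi\circ\hat g$ satisfies $G(y)\in R(y)$.

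Now push $G$ into $Q^{(m)}$ in the usual way. Treat the faces of dimension greater than $m$ in decreasing order of dimension: perturb $G$ inside the open face so that it misses a point, and project radially from that point. No point leaves a closed face containing it, so we still have $G(y)\in R(y)$.

By the hypothesis, the coloring defines a simplicial map $\phi\colon T\to N$. Since $Q^{(m+1)}$ is $m$-connected, $\phi\circ G\colon N\to N$ is null-homotopic. By the Lefschetz theorem it has a fixed point $y$. Every color $i$ with $y_i>0$ then appears on the smallest simplex of $T$ containing $G(y)$. This simplex lies in $R(y)$, so $i$ is the color of $\Pi(\xi)$ for some vertex $\xi$ of $\Phi(y)$. Therefore
$$
u_y(g(y))\ge\sum_iy_ie^{-10m}=e^{-10m}.
$$
Comparing this with (\ref{upper-eq}) and letting $\epsilon\to0$, we obtain
$$
M\ge\frac12e^{-12m}\left(\frac{2m}{3d}\right)^{m/2}n^{d-m}\ge e^{-13m}\left(\frac md\right)^{m/2}n^{d-m}.
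$$

For the example, split the coordinates into $m$ blocks of size at least $\lfloor d/m\rfloor\ge d/(2m)$. Color each vertex by the vector $(s_1,\dots,s_m)$ of its block sums. By~\cite{mr}, a sum of $k$ independent uniform elements of $\{1,\dots,n\}$ takes any given value with probability less than $2/(n\sqrt k)$. So each color appears at most $(8m/d)^{m/2}n^{d-m}$ times.

We triangulate as in Stanley's triangulation of the hypersimplex~\cite{sta}. Let $z_k$ be the sum of those $x_l$ with $l\le k$ that lie in the same block as $x_k$. This change of coordinates is unimodular. The hyperplanes $z_k\in\mathbb Z$ and $z_k-z_l\in\mathbb Z$ cut out the Freudenthal triangulation, with vertex set $\mathbb Z^d$. It subdivides the unit cubes of $Q$, because the hyperplanes $x_k\in\mathbb Z$ are among those listed. In the coordinates $z$, the vertices of a simplex form an increasing chain in a translate of $\{0,1\}^d$. The color consists of $m$ of these coordinates, so it takes at most $m+1$ values on a simplex, as required.

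\begin{remark}
If we use the color $s_1+\dots+s_m$ modulo $m+1$ instead, then $(s_1,\dots,s_m)$ is constant on every monochromatic component. So the same upper bound holds for components of a coloring in $m+1$ colors.
\end{remark}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{encoding}]
Let $\Sigma$ be the sum of $4n^2$ fair bits. It takes each value with probability less than $1/(2n)$. For $j=1,\dots,n-1$ choose an integer $k_j$ and one more independent bit $\beta_j$, with a suitable bias, so that the event $E_j=\{\Sigma+\beta_j>k_j\}$ has probability $1-j/n$. Then
$$
\frac1n=\Pr(E_j)-\Pr(E_{j+1})\le\Pr(k_j\le\Sigma\le k_{j+1}),
$$
which forces $k_{j+1}\ge k_j+2$. Hence the events are nested, and changing one bit affects at most one of them. Take $\pi=1+\sum_j1_{E_j}$. The total variance of the bits is at most $n^2+(n-1)/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rounding}]
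Consider the decreasing convex function
$$
a(t)=\beta\left(\frac{V(x^0)+m}{t+m}\right)^{m/2}e^{2m^2/(t+m)},\qquad t\ge0.
$$
Put $s_1=a(0)/m$, and for $0\le s\le s_1$ define
$$
\Psi(s,y,x)=u_y(x)-a(V(x))+s(V(x)-m).
$$
It suffices to find a continuous $g$ with $\Psi(s_1,y,g(y))\le0$, since this gives $V(g(y))\le2m$ and $u_y(g(y))\le2a(0)$. We have $\max_y\Psi(0,y,x^0)<0$. So we start with the constant map $x^0$ and move it while $s$ grows.

Taking derivatives in $x$, put
$$
S=\diag\bigl(x_j(1-x_j)\bigr),\qquad b=S\nabla\Psi,\qquad q=\tfrac12S(\nabla^2\Psi)S.
$$
Let $Z$ be the compact set of triples $(s,y,x)$ with $V(x)\ge m$ and $\Psi\le0$.

\emph{We claim that $q$ has at least $m+1$ negative eigenvalues at every point of $Z$ where $b=0$.} Discard the coordinates with $x_j\in\{0,1\}$. Write $u=u_y(x)$, $V=V(x)$ and $\omega=(s-a'(V))/u$. On $Z$ we have $u\le a(V)$ and $V\ge m$, so
\begin{equation}
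\label{omega-eq}
\omega\ge-\frac{a'(V)}{a(V)}=\frac{m(V+5m)}{2(V+m)^2}>\frac{2m}{4V-m}.
\end{equation}
The condition $b=0$ says that $\partial_ju=-\omega u(1-2x_j)$.

Let $\xi$ be the random vertex with mean $x$. Put $\sigma_j=\sqrt{x_j(1-x_j)}$ and $\eta_j=(\xi_j-x_j)/\sigma_j$. By multilinearity,
\begin{align*}
\E\,u_y(\xi)\eta_j\eta_l&=\sigma_j\sigma_l\,\partial_j\partial_lu\qquad(j\ne l),\\
\E\,u_y(\xi)\eta_j^2&=u+(1-2x_j)\partial_ju\le u .
\end{align*}
The matrix formed by the left-hand sides is positive semidefinite. Hence the matrix $A=(\sigma_j\sigma_l\,\partial_j\partial_lu/u)$, whose diagonal is zero, satisfies $A\ge-I$. Therefore $A-2\omega S$ has trace $-2\omega V$, and all its eigenvalues are at least $-1-\omega/2$. If at most $m$ of them were negative, we would get $2\omega V\le m(1+\omega/2)$, contrary to (\ref{omega-eq}). Finally,
$$
\nabla^2\Psi=\nabla^2u-2\omega uI-a''(V)\nabla V\nabla V^{\mathsf T}\le uS^{-1/2}(A-2\omega S)S^{-1/2},
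$$
and the claim follows.

We return to all $D$ coordinates. By the claim and compactness, there are $\Lambda,\kappa>0$ such that $q+(\kappa-\Lambda|b|^2)I$ has at least $m+1$ negative eigenvalues everywhere on $Z$. Let $P\ge0$ be the negative part of this matrix. Then $P$ is continuous, its rank is at least $m+1$, and every unit vector $v$ in its range satisfies
\begin{equation}
\label{descent-eq}
\langle qv,v\rangle-\Lambda|b|^2\le-\kappa .
\end{equation}

Fix a small $\epsilon>0$ such that $s_1/(\kappa\epsilon^2)$ is an integer. We describe one step. Suppose that $g$ is continuous and $\Psi(s,y,g(y))\le0$ for all $y$. Write $x=g(y)$, and regard $b,q,P$ as functions on the compact set $Y^+=\{y:V(g(y))\ge m\}$.

There is a continuous $w\colon Y^+\to\R^D$ with $|w-b|\le\epsilon^2$ and $Pw\ne0$ everywhere. Indeed, cover $Y^+$ by finitely many compact sets, on each of which some fixed $m+1$ rows of $P$ are linearly independent. On such a set, consider the condition that the corresponding $m+1$ coordinates of $Pw$ have no common zero. This condition on $w$ is open. It is also dense: these coordinates can be given any small continuous perturbation by perturbing $w$, and a generic map from an $m$-dimensional polyhedron to $\R^{m+1}$ misses the origin. Finitely many open dense conditions can be met at once.

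Put $v=-Pw/|Pw|$. Then $\langle w,v\rangle\le0$, so $\langle b,v\rangle\le\epsilon^2$. With $t=\epsilon\sqrt{V(x)-m}$, define
$$
g'(y)=x+S(tv-t^2\Lambda b)\quad\text{on }Y^+,\qquad g'(y)=x\quad\text{elsewhere}.
$$
This map is continuous. For small $\epsilon$ it takes values in the cube, because $x_j\pm x_j(1-x_j)\in[0,1]$. By Taylor's formula and (\ref{descent-eq}), for all $y\in Y$
$$
\Psi(s,y,g'(y))\le\Psi(s,y,x)-\kappa\epsilon^2(V(x)-m)_++O(\epsilon^3),
$$
with a constant independent of $s,y,g$. Since $V(g'(y))=V(x)+O(\epsilon)$, it follows that
$$
\Psi(s+\kappa\epsilon^2,y,g'(y))\le\Psi(s,y,g(y))+O(\epsilon^3).
$$
We reach $s_1$ in $s_1/(\kappa\epsilon^2)$ steps, and the accumulated error is $O(\epsilon)$. For small $\epsilon$ the function $\Psi$ therefore stays negative throughout.
\end{proof}

\section{Proof of Theorem~\ref{diagonals}}

Let $K\subset\R^d$ be a convex body. We use three standard facts.
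\begin{itemize}
\item Marginals of log-concave functions are log-concave~\cite{pre}.
\item A weak limit of probability measures with log-concave densities on $K$ has a log-concave density on the affine hull of its support~\cite{bor}.
\item If $|v|=1$ and a probability density is the product of $e^{-R\langle v,x\rangle^2/2}$ and a log-concave function, then $\langle v,x\rangle$ has variance at most $1/R$~\cite{bl}.
\end{itemize}

\begin{definition}
A \emph{family} over a compact polyhedron $Y$ consists of probability measures $\mu_y$ on $K$, $y\in Y$, whose densities are log-concave and jointly continuous on $Y\times K$. A measure is \emph{$(k,\eta)$-thin} if its covariance matrix has at most $k$ eigenvalues greater than $\eta$. The barycenter of $\mu$ is denoted by $\bar\mu$.
\end{definition}

The first lemma makes a family thin while keeping several integrals under control.

\begin{lemma}
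\label{localization}
Let $0\le k<d$. Let $Y$ be the union of finitely many compact subpolyhedra $Y_i$, any $j$ of which intersect in dimension at most $k+1-j$ (negative dimension means the empty set). Let $h_{i,y}$ be bounded measurable functions on $K$ that depend continuously on $y\in Y_i$ in the supremum norm. For any family $\mu_y$ and any $\eta>0$ there is a family of $(k,\eta)$-thin measures $\nu_y$ such that
$$
\int h_{i,y}\,d\nu_y\le\int h_{i,y}\,d\mu_y+\eta\qquad(y\in Y_i).
$$
The density of $\nu_y$ is that of $\mu_y$ times a positive log-concave function.
\end{lemma}

The second lemma says that a thin measure gives large weight to a small copy of $K$. Fix $\lambda,\zeta\in(0,1)$ and $\delta>0$. For $p\in K$ define the \emph{window} $W(p)=(1-\lambda)p+\lambda K$, and let $W^+(p)$ be its closed $\delta$-neighborhood in $K$. Put
\begin{equation}
\label{window-eq}
w_\mu(p)=\int\zeta^{\dist(x,W(p))/\delta}\,d\mu(x),\quad\text{so that}\quad\mu(W(p))\le w_\mu(p)\le\mu(W^+(p))+\zeta .
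\end{equation}
The function $w_\mu(p)$ is positive, and it is jointly continuous in $p$ and $\mu$ for the weak topology. The integrand is log-concave in $(p,x)$. So $\log w_\mu$ is concave whenever $\mu$ has a log-concave density.

\begin{lemma}
\label{windows}
For any $0<\theta<\lambda^k$ there is $\eta>0$ with the following property. If $\mu$ is a $(k,\eta)$-thin probability measure with a log-concave density on $K$ and $\psi=\log w_\mu$, then
$$
\psi(\bar\mu)\ge\int\psi\,d\mu>\log\theta\quad\text{and}\quad\mu\Bigl\{\psi\ge\int\psi\,d\mu\Bigr\}\ge\frac1e .
$$
\end{lemma}

We first deduce the theorem. Take $K=[0,n]^d$. Assign to each vertex $v$ of $Q$ the cell $v-[0,1]^d$, and let $C_i$ be the union of the cells of color $i$. An axis-parallel cube of side less than $1$ can only meet cells assigned to the vertices of one unit cube. So it meets at most $m+1$ of the sets $C_i$.

If the theorem fails, we can choose $\alpha>Mn^{-d}$ and then $\lambda,\zeta,\delta$ so that
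$$
\alpha+\zeta<\lambda^m,\qquad3(m+1)\alpha+\zeta<\lambda^{m-1},\qquad\lambda n+4\delta<1 .
$$
For $y\in N$ let $\tau(y)$ be the set of colors $i$ for which $y_i$ is maximal. We will construct a continuous map $g\colon N\to K$ such that
\begin{equation}
\label{avoid-eq}
W^+(g(y))\not\subset\bigcup_{i\in\tau(y)}C_i\qquad\text{for all }y\in N.
\end{equation}

Let us see why such a map cannot exist. For $p\in K$ consider the numbers
$$
\min\bigl\{1,\ (2-\dist(W(p),C_i)/\delta)_+\bigr\}.
$$
At most $m+1$ of them are nonzero, and the $i$th one equals $1$ if $C_i$ meets $W^+(p)$. Dividing by their sum gives a continuous map $\phi\colon K\to N$. By Brouwer's theorem there are $p$ and $y$ with $y=\phi(p)$ and $p=g(y)$. Then every color meeting $W^+(p)$ belongs to $\tau(y)$, contrary to (\ref{avoid-eq}).

We build $g$ in three steps.

\emph{Step 1: one color at a time.} The polyhedra $N_i=\{y:i\in\tau(y)\}$ cover $N$, and any $j$ of them intersect in dimension at most $m+1-j$. Apply Lemma~\ref{localization} with $k=m$ and $h_{i,y}=1_{C_i}$ to the constant family of uniform measures. For small $\eta$, by Lemma~\ref{windows}, we get a family $\mu_y$ such that
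$$
\mu_y(C_i)<\alpha\quad(y\in N_i),\qquad\bar\psi_y:=\int\psi_y\,d\mu_y>\log\theta\quad(y\in N).
$$
Here $\psi_y=\log w_{\mu_y}$ and $\theta=\alpha+\zeta$. The set $G_y=\{p\in K:\psi_y(p)>\log\theta\}$ is convex and contains $\bar\mu_y$. If $\tau(y)$ consists of one color, then by (\ref{window-eq}) \emph{every} choice $g(y)\in G_y$ satisfies (\ref{avoid-eq}).

\emph{Step 2: several colors.} The remaining points form the polyhedron $N'=\{y:|\tau(y)|\ge2\}$, of dimension at most $m-1$. Multiply the density of $\mu_y$ by the continuous log-concave function
$$
\min\left\{1,\ \frac{(\psi_y-\log\theta)_+}{\bar\psi_y-\log\theta}\right\}
$$
and normalize. The resulting family $\mu'_y$ satisfies $\mu'_y(G_y)=1$, and $\mu'_y\le e\mu_y$ by Lemma~\ref{windows}.

Choose continuous functions $\chi_i\colon N\to[0,1]$ that equal $1$ on $N_i$ and vanish outside the open set $\{y:y_i>0,\ \mu_y(C_i)<\alpha\}$. Put $h_y=\sum_i\chi_i(y)1_{C_i}$. This sum has at most $m+1$ nonzero terms, so $\int h_y\,d\mu'_y\le e(m+1)\alpha$.

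Apply Lemma~\ref{localization} to $\mu'_y$ and $h_y$, with $k=m-1$ and the single polyhedron $N'$. By Lemma~\ref{windows} we get a family $\nu_y$ over $N'$ with
$$
\nu_y(G_y)=1,\qquad\int h_y\,d\nu_y\le3(m+1)\alpha,\qquad w_{\nu_y}(\bar\nu_y)>3(m+1)\alpha+\zeta .
$$
Put $g(y)=\bar\nu_y$ for $y\in N'$. Then $g(y)\in G_y$ by convexity. Since $h_y\ge1$ on $\bigcup_{i\in\tau(y)}C_i$, inequality (\ref{window-eq}) shows that (\ref{avoid-eq}) holds on $N'$.

\emph{Step 3: extension.} Extend $g|_{N'}$ to any continuous map $\tilde g\colon N\to K$. We have $\tilde g(y)\in G_y$ on an open neighborhood $U$ of $N'$. Take a continuous $\chi\colon N\to[0,1]$ equal to $1$ on $N'$ and to $0$ outside $U$, and put
$$
g(y)=\chi(y)\tilde g(y)+(1-\chi(y))\bar\mu_y .
$$
Then $g(y)\in G_y$ everywhere. So (\ref{avoid-eq}) holds outside $N'$ by Step 1 and on $N'$ by Step 2. This proves the theorem, given the two lemmas.

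\begin{proof}[Proof of Lemma~\ref{localization}]
Fix a coordinate subspace $L$ of dimension $k+1$ and a small $\epsilon>0$. We describe one step, applied to the current family $\mu_y$. For $y\in Y_i$ let $a_i(y)$ be the orthogonal projection to $L$ of $\int h_{i,y}(x)(x-\bar\mu_y)\,d\mu_y(x)$. We claim that there is a continuous field of unit vectors $v\colon Y\to L$ with
\begin{equation}
\label{direction-eq}
\langle v(y),a_i(y)\rangle\le\epsilon^2\qquad(y\in Y_i).
\end{equation}

Approximate $a_i$ within $\epsilon^2/2$ by piecewise linear maps $a'_i$. Let $\Delta(y)$ be the convex hull of the points $a'_i(y)$ with $y\in Y_i$. The union of all $\Delta(y)$ is covered by finitely many Lipschitz images of products
$$
(Y_{i_1}\cap\dots\cap Y_{i_j})\times\bigl(\text{a $(j-1)$-simplex}\bigr).
$$
These products have dimension at most $k$, so the union misses some $c\in L$ with $|c|<\epsilon^2/2$. For each $y$, separation gives a vector $v\in L$ with $\langle v,a'_i(y)-c\rangle<0$ whenever $y\in Y_i$. The same vector works near $y$, since the $Y_i$ are closed. Glue these vectors by a partition of unity. The strict inequalities persist, so the result does not vanish, and after normalization it satisfies (\ref{direction-eq}).

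Now put $\ell_y(x)=\langle v(y),x-\bar\mu_y\rangle$, multiply the density of $\mu_y$ by
$$
\exp\bigl(\epsilon\ell_y-\epsilon^2\ell_y^2/2\bigr)=1+\epsilon\ell_y+O(\epsilon^3),
$$
and normalize. We obtain a new family. The normalizing factor is $1+O(\epsilon^3)$, so by (\ref{direction-eq}) each integral of $h_{i,y}$ grows by at most $O(\epsilon^3)$. The constant depends only on the diameter of $K$ and on $\sup|h_{i,y}|$.

Make $\lceil R/\epsilon^2\rceil$ such steps for each coordinate subspace $L$ of dimension $k+1$. For fixed $R$ the total growth of the integrals tends to $0$ with $\epsilon$.

Fix $y$ and $L$, and let $v_1,v_2,\dots$ be the vectors used for them. These steps multiply the density by the exponential of an affine function and by $e^{-\langle Bx,x\rangle/2}$, where $B=\epsilon^2\sum_jv_jv_j^{\mathsf T}$. The range of $B$ lies in $L$ and its trace is at least $R$. So $B\ge\frac R{k+1}vv^{\mathsf T}$ for some unit vector $v\in L$. All other factors of the final density are log-concave. Hence $\langle v,x\rangle$ has variance at most $(k+1)/R$ under the final measure $\nu_y$.

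The covariance of $\nu_y$ is bounded in terms of $K$. Thus all its principal minors of order $k+1$ are $O(1/R)$. Their sum is the $(k+1)$st elementary symmetric function of the eigenvalues, which is at least the $(k+1)$st power of the $(k+1)$st largest eigenvalue. It remains to take $R$ large and then $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{windows}]
The inequality $\psi(\bar\mu)\ge\int\psi\,d\mu$ is Jensen's. For the next one, note that $\int\log w_\mu\,d\mu$ is weakly continuous in $\mu$. By compactness it suffices to prove
$$
\int\log w_\mu\,d\mu\ge k\log\lambda
$$
when $\mu$ has a log-concave density $\rho$ on an affine subspace of dimension $j\le k$. The case $j=0$ is clear. Otherwise, for $\rho(p)>0$, integration over this subspace gives
$$
w_\mu(p)\ge\mu(W(p))\ge\lambda^j\int_{\rho>0}\rho((1-\lambda)p+\lambda x)\,dx\ge\lambda^k\rho(p)^{1-\lambda}\int\rho^\lambda .
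$$
By Jensen's inequality,
$$
\log\int\rho^\lambda=\log\int\rho^{\lambda-1}\,d\mu\ge(\lambda-1)\int\log\rho\,d\mu .
$$
Take logarithms in the previous estimate and integrate in $p$ against $\mu$. The terms with $\log\rho$ cancel, which gives the required bound.

The last assertion is a form of Gr\"unbaum's inequality. The function $F(t)=\mu\{\psi\ge t\}$ is log-concave, being a marginal of a log-concave function. Also $\mu\{F(\psi)\le s\}\le s$ for all $s\in[0,1]$. Hence
$$
\log F\Bigl(\int\psi\,d\mu\Bigr)\ge\int\log F(\psi)\,d\mu\ge\int_0^1\log s\,ds=-1 .
$$
\end{proof}

\section{Some corollaries}
\label{corollaries-sec}

Karasev~\cite{kar} raised the problem of proving a waist inequality for a connected component of a fiber. Lemma~\ref{localization} gives such inequalities for neighborhoods of a fixed size. Let $K\subset\R^d$ be a convex body, and let $f\colon K\to X$ be a continuous map to a metric space of covering dimension at most $m$. Write $B^j$ for the closed unit ball of $\R^j$ and $\gamma_j$ for the standard Gaussian measure on $\R^j$.

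\begin{corollary}
\label{convex-waist}
For every $\lambda\in(0,1)$, some connected component $F$ of a fiber of $f$ satisfies
$$
\vol\bigl((1-\lambda)F+\lambda K\bigr)\ge\lambda^m\vol K .
$$
\end{corollary}

\begin{remark}
A coordinate projection of the cube gives equality.
\end{remark}

\begin{proof}
Let $X'$ be the space of connected components of fibers. It is compact and metrizable, and the induced map $X'\to X$ has zero-dimensional fibers. By Hurewicz's theorem~\cite[Theorem~VI.7]{hw}, $\dim X'\le m$. So we may assume that $X$ is compact and the fibers are connected.

Let $\mu$ be the uniform probability measure on $K$, and suppose that $\mu(\bigcup_{p\in F}W(p))<\lambda^m$ for every fiber $F$. By compactness there are $\delta>0$, $\alpha<\lambda^m$, and a finite open cover $(U_i)$ of $X$ of multiplicity at most $m+1$ such that the sets
$$
C_i=\bigcup_{f(p)\in U_i}W^+(p)
$$
satisfy $\mu(C_i)<\alpha$. Choose $\zeta$ with $\alpha+\zeta<\lambda^m$. Regard the indices $i$ as colors. A partition of unity subordinate to $(U_i)$, composed with $f$, gives a map $\phi\colon K\to N$.

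Apply Lemma~\ref{localization} with $k=m$, the single polyhedron $N$, and $h_y=\sum_iy_i1_{C_i}$. We obtain arbitrarily thin measures $\nu_y$ with $\int h_y\,d\nu_y<\alpha$. By Lemma~\ref{windows}, the map $g(y)=\bar\nu_y$ satisfies $w_{\nu_y}(g(y))>\alpha+\zeta$. Brouwer's theorem gives $p,y$ with $y=\phi(p)$ and $p=g(y)$. Then $h_y=1$ on $W^+(p)$, which contradicts (\ref{window-eq}).
\end{proof}

\begin{corollary}
\label{gauss-waist}
Let $\gamma_K$ be the measure $\gamma_d$ conditioned on $K$. For every $t>0$, some connected component $F$ of a fiber of $f$ satisfies
$$
\gamma_K(F+tB^d)\ge\gamma_m(tB^m).
$$
\end{corollary}

\begin{remark}
The right-hand side is the sharp bound in Gromov's Gaussian waist theorem~\cite{grom,kl1}, which concerns whole fibers of maps to $\R^m$. There one fiber serves all $t$, while here $F$ may depend on $t$.
\end{remark}

\begin{proof}
Repeat the previous proof with $\mu=\gamma_K$, with $W(p)=p+tB^d$, and with $\gamma_m(tB^m)$ in place of $\lambda^m$. Only the choice of $g$ changes. The sets $\{p\in K:w_{\nu_y}(p)>\alpha+\zeta\}$ are convex, and the condition defining them is open in $(y,p)$. If they are nonempty, a partition of unity gives a continuous selection $g$.

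The density of each $\nu_y$ is $e^{-|x|^2/2}$ times a log-concave function. By compactness it is enough to consider a measure $\nu$ of this form on an affine subspace of dimension $j\le m$, and to find $p$ with $\nu(W(p))\ge\gamma_m(tB^m)$. Let $p$ be a maximum point of its upper semicontinuous density $\rho$. The function $\rho(x)e^{|x-p|^2/2}$ is log-concave, and its logarithm exceeds its value at $p$ by at most $|x-p|^2/2$. So it does not increase along any ray from $p$. Comparing with the Gaussian density ray by ray, we get $\nu(p+tB^d)\ge\gamma_j(tB^j)\ge\gamma_m(tB^m)$.
\end{proof}

\end{document}
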